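\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{H\arabic{condition}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A direct proof of the optimal orders for multi-scale SBE]
{A direct proof of the optimal convergence orders for the multi-scale stochastic Burgers equation}
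\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Sun proved that the slow component of a multi-scale stochastic Burgers equation converges to the averaged solution with strong order $1/2$ and weak order $1$. We give a short proof of both results that uses no Poisson equation, no Kolmogorov equation and no Galerkin approximation. The coupling term is written as a deterministic functional, with exponentially fading memory, of the slow path and an Ornstein--Uhlenbeck process. The weak order comes from a stronger fact: given the slow noise, the conditional mean of the error is of order $\eps$. Fewer assumptions are needed. Lipschitz coefficients suffice for the strong order, and two derivatives suffice for the weak order.
\end{abstract}

\maketitle

\section{Introduction}

Many models in physics, chemistry and climate science couple a slow variable $X^\eps$ to a fast variable $Y^\eps$, where $\eps$ is the ratio of their time scales. The averaging principle reduces such a model to one equation. It says that, as $\eps\to0$, the slow variable approaches the solution $\bar X$ of the equation obtained by averaging the coefficients against the equilibrium of the fast variable.

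The classical reference for ordinary differential equations is Bogoliubov and Mitropolsky \cite{BM}. The principle was carried over to stochastic differential equations by Khasminskii \cite{K}, and to stochastic partial differential equations (SPDEs) by Cerrai and Freidlin \cite{CF}. The best orders of convergence that can be expected in general are $1/2$ in the strong sense and $1$ in the weak sense; see \cite{L} and the discussion in \cite{B2}. Orders of convergence for semilinear SPDEs are studied in \cite{B1,B2,dF,GSX,RXY}. The usual tools for reaching the optimal ones are the Poisson equation of the fast motion and the Kolmogorov equation of the averaged motion.

The Burgers equation is a basic example whose nonlinearity is not globally Lipschitz. We study the system
\begin{equation}\label{intro}
\left\{
\begin{aligned}
\partial_tX^\eps&=\partial_\xi^2X^\eps+\tfrac12\partial_\xi (X^\eps)^2+F(X^\eps,Y^\eps)+\sqrt{Q_1}\,\partial_tW^1,\\
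\partial_tY^\eps&=\eps^{-1}\big[\partial_\xi^2Y^\eps+G(X^\eps,Y^\eps)\big]+\eps^{-1/2}\sqrt{Q_2}\,\partial_tW^2
\end{aligned}\right.
\end{equation}
for $\xi\in(0,1)$, with Dirichlet boundary conditions and independent noises $W^1,W^2$. Dong, Sun, Xiao and Zhai \cite{DSXZ} proved the averaging principle for \eqref{intro}, and Qiao \cite{Q} recently treated a nonautonomous version with reflection. The orders $1/2$ and $1$ are due to Gao and Sun \cite{GS}, whose proof is the only one we know. They pass to a Galerkin approximation, prove $H^2$ bounds at each time, and solve two Poisson equations. For the strong order they iterate over short time intervals. For the weak order they estimate three derivatives of the averaged flow in order to control the Kolmogorov equation. This leads to the following question.

\begin{center}
\textbf{Can both orders be read off from the equation for the error?}
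\end{center}

We show that they can. Since the fast noise is additive, $F(X^\eps_s,Y^\eps_s)=\Psi_s(X^\eps,\eta)$, where $\eta$ is an Ornstein--Uhlenbeck process driven by $W^2$ and $\Psi_s$ is a deterministic functional of two paths whose memory has length of order $\eps$. Put $\bar\Psi_s(a)=\EE\Psi_s(a,\eta)$ for a deterministic path $a$. The equation for $X^\eps-\bar X$ is forced by
\[
\underbrace{\Psi_s(X^\eps,\eta)-\Psi_s(\bar X,\eta)}_{\text{feedback}}
\;+\;\underbrace{\Psi_s(\bar X,\eta)-\bar\Psi_s(\bar X)}_{\text{fluctuation}}
\;+\;\underbrace{\bar\Psi_s(\bar X)-\bar F(\bar X_s)}_{\text{lag}},
\]
where $\bar F$ is the averaged coefficient. Gronwall's inequality absorbs the feedback. The fluctuation is centred and decorrelates in time $\eps$, because $\bar X$ is independent of $\eta$. The lag has the size $\sqrt\eps$ of a Brownian increment. This gives the strong order. For the weak order we average the same equation over $W^2$ alone. The fluctuation disappears, and a single bound on the second differences of $\Psi$ shows that $\EE[X^\eps\,|\,W^1]-\bar X$ is of order $\eps$. Taylor's formula finishes the proof.

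Several ingredients come from earlier work. Exponential moments are used against the Burgers term in \cite{GS}, and the exponent $4/3$ in Lemma \ref{stab} appears there for the derivative of the flow; see also \cite{DD}. Pepin \cite[Section 6]{P} conditions on the averaged slow motion in a linear example, and Hairer and Li \cite{HL} study the fast motion along a prescribed slow path. Fading memory is a notion from systems theory \cite{BC}, and measuring dependence by resampling the noise is familiar from time series \cite{Wu}. Lemma \ref{mix} combines a moment argument for dependent sums \cite{Rio,DeD,DM} with the factorization method \cite{DKZ}. Lemma \ref{hyers} uses the dyadic limit of Hyers \cite{Hy}. In numerical analysis, weak rates are obtained without the Kolmogorov equation in \cite{AKL}, by estimating the error in a weaker norm. Our contribution is to reduce both orders to the difference bounds of Lemma \ref{diff}, and to prove the conditional estimate \eqref{cond}. Apart from well-posedness and basic stochastic calculus, we quote only two facts about the linear heat equation (Lemma \ref{heat}).

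Section 2 states the assumptions and results. Section 3 contains the a priori estimates. The strong and weak orders are proved in Sections 4 and 5, and the Appendix collects three deterministic lemmas. Constants $C$ and $C_p$ may depend on the coefficients, on $T$ and $\theta$, and on bounds for the norms $\|x\|_\theta$ and $|y|$ of the initial data. They never depend on $\eps$.

\section{Main results}

\subsection{Notations}
Let $H=L^2(0,1)$, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Let $A$ be the Dirichlet Laplacian, so that $Ae_n=-\lambda_ne_n$ with $e_n(\xi)=\sqrt2\sin(n\pi\xi)$ and $\lambda_n=n^2\pi^2$. The space $H^\sigma$ has the norm $\|u\|_\sigma=|(-A)^{\sigma/2}u|$, which increases with $\sigma$. We set $\|u\|_\sigma=\infty$ if $u\notin H^\sigma$, and use the same symbols for the product norms on $H\times H$. Recall that $H^\sigma\subset L^\infty(0,1)$ for $\sigma>1/2$, and that
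\begin{equation}\label{basic}
\|u\|_{L^\infty}^2\le|u|\,\|u\|_1,\qquad
\|e^{tA}u\|_{\sigma}\le Ct^{-(\sigma-\sigma')/2}e^{-\lambda_1t/2}\|u\|_{\sigma'}\quad(\sigma'\le\sigma).
\end{equation}
We write
\[
B(u)=\tfrac12\partial_\xi(u^2),\qquad (Sg)_t=\int_0^te^{(t-s)A}g_s\,ds,\qquad \Delta_hf(u)=f(u+h)-f(u).
\]
Thus $\Delta_h$ is always a difference operator. For $p<\infty$, $\|\cdot\|_{L^p}$ is the norm of $L^p(\Omega)$ or $L^p(\Omega;H)$.

Let $W^1,W^2$ be independent cylindrical Wiener processes on $H$, and let $Q_ie_n=\alpha_{i,n}e_n$ with $\alpha_{i,n}\ge0$. System \eqref{intro} becomes
\begin{equation}\label{system}
\left\{
\begin{aligned}
dX^\eps_t&=\big[AX^\eps_t+B(X^\eps_t)+F(X^\eps_t,Y^\eps_t)\big]dt+\sqrt{Q_1}\,dW^1_t,&X^\eps_0&=x,\\
dY^\eps_t&=\eps^{-1}\big[AY^\eps_t+G(X^\eps_t,Y^\eps_t)\big]dt+\eps^{-1/2}\sqrt{Q_2}\,dW^2_t,&Y^\eps_0&=y.
\end{aligned}\right.
\end{equation}

\subsection{Assumptions}
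The following conditions concern $F,G:H\times H\to H$ and the noises.

\begin{condition}\label{H1}
There are positive constants $C$, $L_F<\lambda_1/2$ and $L_G<\lambda_1$ such that, for all $x,x',y,y'\in H$,
\begin{align*}
|F(x,y)-F(x',y')|&\le L_F|x-x'|+C|y-y'|,&|F(x,y)|&\le L_F|x|+C,\\
|G(x,y)-G(x',y')|&\le C|x-x'|+L_G|y-y'|,&|G(x,y)|&\le L_G|y|+C.
\end{align*}
\end{condition}

\begin{condition}\label{H2}
There is $\tau\in(0,2)$ with the following property. For $K\in\{F,G\}$, the first directional derivatives of $K$ exist, and for $x,y,h\in H$ and $k\in H^\tau$ the second directional derivatives
\[
D_{xx}K(x,y)(h,k),\quad D_{yy}K(x,y)(h,k),\quad D_{xy}K(x,y)(h,k),\quad D_{xy}K(x,y)(k,h)
\]
exist and have norm at most $C|h|\,\|k\|_\tau$.
\end{condition}

\begin{condition}\label{H3}
$\sum_n\lambda_n\alpha_{1,n}<\infty$, and $\sum_n\lambda_n^{\beta-1}\alpha_{2,n}<\infty$ for some $\beta\in(0,1)$.
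\end{condition}

\begin{remark}
Conditions \ref{H1} and \ref{H3} are assumptions A1 and A4 of \cite{GS}, and \ref{H2} is part of assumption A2 there. We do not use the third derivatives in A2, the Sobolev mapping property A3, or finiteness of $\operatorname{Tr}Q_2$.
\end{remark}

\subsection{Main results}
For $z\in H$, let $\mu^z$ be the invariant probability measure of the frozen equation
\begin{equation}\label{frozen}
dY_t=[AY_t+G(z,Y_t)]dt+\sqrt{Q_2}\,dW^2_t,
\end{equation}
and put $\bar F(z)=\int_HF(z,y')\,\mu^z(dy')$. The averaged equation is
\begin{equation}\label{averaged}
d\bar X_t=\big[A\bar X_t+B(\bar X_t)+\bar F(\bar X_t)\big]dt+\sqrt{Q_1}\,dW^1_t,\qquad\bar X_0=x.
\end{equation}
As in \cite{GS}, we take the standard existence theory for granted; see \cite{DZ,DSXZ,LR}. Under \ref{H1} and \ref{H3}, the measure $\mu^z$ exists and is unique, and \eqref{system} and \eqref{averaged} have unique continuous mild solutions, adapted to their driving noises. The processes $X^\eps$ and $\bar X$ have paths in $L^2(0,T;H^1)$, and It\^o's formula applies to their squared $H$-norms.

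\begin{theorem}[Strong convergence]\label{strong}
Assume \ref{H1} and \ref{H3}. Let $\theta\in(0,1]$, $(x,y)\in H^\theta\times H$, $T>0$ and $p\ge2$. Then, for all $\eps>0$,
\[
\EE\sup_{t\in[0,T]}|X^\eps_t-\bar X_t|^p\le C_p\,\eps^{p/2}.
\]
\end{theorem}

\begin{theorem}[Weak convergence]\label{weak}
Assume \ref{H1}--\ref{H3}. Let $\theta\in(0,1]$, $(x,y)\in H^\theta\times H$, $T>0$ and $p\ge2$. Then, for all $\eps>0$,
\begin{equation}\label{cond}
\EE\sup_{t\in[0,T]}\big|\EE[X^\eps_t\,|\,W^1]-\bar X_t\big|^p\le C_p\,\eps^p.
\end{equation}
If $\phi:H\to\RR$ has a bounded and Lipschitz Fr\'echet derivative, then
\begin{equation}\label{weakest}
\sup_{t\in[0,T]}\big|\EE\phi(X^\eps_t)-\EE\phi(\bar X_t)\big|\le C\big(\sup|D\phi|+\operatorname{Lip}(D\phi)\big)\,\eps.
\end{equation}
\end{theorem}

\begin{remark}
Every $\phi\in C^3_b(H)$ is allowed in \eqref{weakest}. Hence these theorems contain both main results of \cite{GS}, namely Theorems 2.5 and 2.7 of its arXiv version.
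\end{remark}

\section{The a priori estimates}

Conditions \ref{H1} and \ref{H3} are in force from now on. Condition \ref{H2} becomes weaker as $\tau$ grows, so we may take $\tau\in(1,2)$. When \ref{H2} is not assumed, put $\tau=3/2$. Fix
\[
\gamma\in(\tau/2,1),\qquad q=1+\theta/3,\qquad c=(\lambda_1-L_G)/4.
\]
We say that a random variable is $\cO(\eps^a)$ if its $L^p$ norm is at most $C_p\eps^a$ for \emph{every} $p<\infty$. Conditional expectations preserve this property, and by H\"older's inequality the exponents $a$ add under products.

We write
\[
X=X^\eps,\qquad Z=X-\bar X,\qquad w=\sqrt{Q_1}W^1,\qquad v=\bar X-w.
\]
By \ref{H3}, $w$ is a Brownian motion with values in $H^1$.

\subsection{The a priori estimates of the slow components}

\begin{lemma}\label{slow}
Let $U$ be $X$ or $\bar X$. Uniformly in $\eps>0$, the random variables
\[
\sup_{t\le T}|U_t|,\qquad\int_0^T\|U_t\|_1^2\,dt,\qquad\exp\int_0^T\|U_t\|_1^{4/3}dt
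\]
are $\cO(1)$. Moreover, $v$ and $Z$ are absolutely continuous in $H$, and $\int_0^T(|\dot v_t|^q+|\dot Z_t|^q)\,dt=\cO(1)$.
\end{lemma}

\begin{proof}
In both cases $dU=[AU+B(U)+f]dt+dw$ with $|f|\le L_F|U|+C$. We have $\langle B(U),U\rangle=0$, and $2\langle f,U\rangle\le\|U\|_1^2+C$ because $2L_F<\lambda_1$. It\^o's formula gives
\[
|U_t|^2+\int_0^t\|U_s\|_1^2\,ds\le C+M_t,\qquad M_t=2\int_0^t\langle U_s,dw_s\rangle.
\]
Choose $\delta>0$, depending only on $Q_1$, so that $\delta\langle M\rangle_t\le\int_0^t\|U_s\|_1^2ds$. Then
\[
|U_t|^2+\frac12\int_0^t\|U_s\|_1^2\,ds\le C+M^*,\qquad M^*=\sup_{t\le T}\Big(M_t-\frac\delta2\langle M\rangle_t\Big).
\]
The exponential supermartingale inequality gives $\PP(M^*>r)\le e^{-\delta r}$. Since $pa^{4/3}\le\delta a^2/4+C_p$ for $a\ge0$, the first three bounds follow.

Let $W_A(t)=\int_0^te^{(t-s)A}dw_s$. The process $AW_A$ is Gaussian, with $\EE|AW_A(t)|^2\le\sum_n\lambda_n\alpha_{1,n}$, and
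\[
U_t-w_t=e^{tA}x+\int_0^tAW_A(s)\,ds+S\big(B(U)+f\big)_t.
\]
By \eqref{basic}, $|Ae^{tA}x|\le Ct^{\theta/2-1}$, which lies in $L^q(0,T)$. Also by \eqref{basic}, $|B(U)|^{4/3}\le|U|^{2/3}\|U\|_1^2$. Hence the norm of $B(U)+f$ in $L^{4/3}(0,T;H)$ is $\cO(1)$. By Lemma \ref{heat}(2), the same holds for the time derivative of $S(B(U)+f)$. As $q\le4/3$, the derivative of $U-w$ has norm $\cO(1)$ in $L^q(0,T;H)$. Finally, $Z=(X-w)-v$.
\end{proof}

The next lemma will be applied to the error and then to its conditional mean.

\begin{lemma}\label{stab}
Let $b$ be $\bar X$ or $(X+\bar X)/2$. Suppose that continuous $H$-valued processes $z,R$ satisfy
\[
z=S\big(\partial_\xi(bz)+f\big)+R,\qquad|f_t|\le C\sup_{s\le t}|z_s|+\psi_t,
\]
where $\psi\ge0$. If $\sup_{t\le T}|R_t|+\int_0^T\psi_t\,dt=\cO(\eps^a)$, then
\[
\sup_{t\le T}|z_t|^2+\int_0^T\|z_t-R_t\|_1^2\,dt=\cO(\eps^{2a}).
\]
\end{lemma}

\begin{proof}
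Put $u=z-R$ and $R_*=\sup_{t\le T}|R_t|$. By Lemma \ref{heat}(1), integration by parts, \eqref{basic} and Young's inequality,
\begin{align*}
\frac{d}{dt}|u|^2+2\|u\|_1^2
&=\langle\partial_\xi b,u^2\rangle-2\langle bR,\partial_\xi u\rangle+2\langle f,u\rangle\\
&\le\|b\|_1|u|^{3/2}\|u\|_1^{1/2}+2R_*\|b\|_1\|u\|_1+2|f||u|\\
&\le\|u\|_1^2+C\|b\|_1^{4/3}|u|^2+2R_*^2\|b\|_1^2+2|f||u|.
\end{align*}
Therefore $\varphi(t)=\sup_{s\le t}\big(|u_s|^2+\int_0^s\|u_r\|_1^2dr\big)$ satisfies
\[
\varphi(t)\le C\int_0^t\big(1+\|b_s\|_1^{4/3}\big)\varphi(s)\,ds+CR_*^2\int_0^T\big(1+\|b_s\|_1^2\big)ds+2\varphi(T)^{1/2}\int_0^T\psi_s\,ds.
\]
Apply Gronwall's inequality pathwise, and absorb $\varphi(T)^{1/2}$ by Young's inequality. By Lemma \ref{slow}, this gives $\varphi(T)\le\cO(1)\,\big(R_*+\int_0^T\psi_s\,ds\big)^2$.
\end{proof}

\subsection{The a priori estimates of the fast component}

We measure memory with the weights $\chi_r$, $r\in\RR$, and the positive linear operator $\cM$ given by
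\[
\chi_r(t)=e^{-c(t-r)/\eps},\qquad
\cM\psi(s)=\psi(s)+\int_0^{s/\eps}\rho(t)\,\psi(s-\eps t)\,dt,\qquad\rho(t)=t^{-\tau/2}e^{-2ct}.
\]
Note that $\chi_r\ge1$ on $(-\infty,r]$. Since $\rho(t)e^{ct}$ is integrable, for $\psi\ge0$ we have
\begin{equation}\label{M1}
\psi(s)\le\cM\psi(s)\le C\sup_{t\le s}\psi(t),\qquad\cM\chi_r\le C\chi_r,\qquad\int_r^\infty\chi_r(s)\,ds=\eps/c.
\end{equation}
For random $\psi$, Minkowski's inequality gives $\|\cM\psi\|_{L^p}\le\cM\|\psi\|_{L^p}$. If a path $u$ is absolutely continuous, then $|u_t-u_s|\le\int_0^s\chi_r(t)|\dot u_r|\,dr$ for $t\le s$, and so
\begin{equation}\label{M2}
\cM\big(|u_\cdot-u_s|\big)(s)\le C\int_0^s\chi_r(s)\,|\dot u_r|\,dr.
\end{equation}

\begin{lemma}\label{linear}
Let $f$ and $\psi\ge0$ be measurable and locally bounded, and put $\delta_t=\eps^{-1}\int_0^te^{(t-s)A/\eps}f_s\,ds$. If $|f|\le L_G|\delta|+\psi$, then $\|\delta\|_\tau\le C\cM\psi$, with $C$ independent of $T$.
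\end{lemma}

\begin{proof}
By rescaling time we may take $\eps=1$. Gronwall's inequality for $e^{\lambda_1t}|\delta_t|$ gives $|\delta|\le e^{-4c\,\cdot}*\psi$, where $*$ is convolution on $[0,\infty)$. By \eqref{basic}, $\|\delta\|_\tau\le C\rho*(|\delta|+\psi)$. Finally,
\[
(\rho*e^{-4c\,\cdot})(t)=e^{-2ct}\int_0^ts^{-\tau/2}e^{-2c(t-s)}ds\le C\rho(t),
\]
as one sees by splitting the integral at $t/2$.
\end{proof}

Let $u=(u^1,u^2)$ be a continuous path in $H\times H$. Since $G$ is Lipschitz, there is a unique continuous path $\zeta=\zeta(u)$ such that
\[
\zeta_t=\frac1\eps\int_0^te^{(t-s)A/\eps}G(u^1_s,u^2_s+\zeta_s)\,ds.
\]
Define
\[
\Psi_s(u)=F\big(u^1_s,u^2_s+\zeta_s(u)\big).
\]
This functional is deterministic and depends only on $u|_{[0,s]}$. To describe its second differences, put
\[
N(h,k)=\max_{K\in\{F,G\}}\ \sup_{z\in H\times H}|\Delta_h\Delta_kK(z)|,\qquad h,k\in H\times H.
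\]
By Lemma \ref{second}, $N$ is symmetric and subadditive in each variable, and under \ref{H2}
\begin{equation}\label{N}
N(h,k)\le C|h|,\qquad N(h,k)\le C|h|\,\|k\|_\tau,\qquad N(h,k)\le C\|h\|_\gamma\|k\|_\gamma.
\end{equation}

\begin{lemma}\label{diff}
Let $u,h,k$ be continuous paths in $H\times H$. Then, at every time,
\begin{equation}\label{D1}
\|\Delta_h\zeta(u)\|_\tau+|\Delta_h\Psi(u)|\le C\cM|h|.
\end{equation}
If \ref{H2} holds, then also
\begin{equation}\label{D2}
|\Delta_h\Delta_k\Psi(u)|\le C\cM\big(N(h,k)+\cM|h|\cdot\cM|k|\big).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{linear} applies to $\Delta_h\zeta(u)$ with $\psi=C|h|$. Since $F$ is Lipschitz, \eqref{D1} follows.

For \eqref{D2}, put
\[
u'=u+(0,\zeta(u)),\quad h'=h+(0,\Delta_h\zeta(u)),\quad k'=k+(0,\Delta_k\zeta(u)),\quad\delta=\Delta_h\Delta_k\zeta(u).
\]
For the four inputs $u$, $u+h$, $u+k$, $u+h+k$, the maps $F$ and $G$ are evaluated at
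\[
u',\qquad u'+h',\qquad u'+k',\qquad u'+h'+k'+(0,\delta).
\]
The alternating sum of the four values of $G$ thus has norm at most $L_G|\delta|+N(h',k')$, and that of $F$ has norm at most $C|\delta|+N(h',k')$. Lemma \ref{linear} gives $|\delta|\le C\cM N(h',k')$, and hence $|\Delta_h\Delta_k\Psi(u)|\le C\cM N(h',k')$. By \eqref{N} and \eqref{D1},
\begin{align*}
N(h',k')&\le N(h,k)+C|h'|\,\|\Delta_k\zeta(u)\|_\tau+C|k|\,\|\Delta_h\zeta(u)\|_\tau\\
&\le N(h,k)+C\,\cM|h|\cdot\cM|k|.\qedhere
\end{align*}
\end{proof}

We now insert the noise. By \ref{H3}, the Gaussian process
\[
\eta_t=e^{tA/\eps}y+\frac1{\sqrt\eps}\int_0^te^{(t-s)A/\eps}\sqrt{Q_2}\,dW^2_s
\]
has continuous paths in $H$ \cite{DKZ}. Since $\EE|\eta_t|^2\le|y|^2+\sum_n\alpha_{2,n}/\lambda_n$, we have $\|\eta_t\|_{L^p}\le C_p$ for all $t$. The mild form of the fast equation says that $Y^\eps=\eta+\zeta(X,\eta)$. Therefore
\[
F(X_s,Y^\eps_s)=\Psi_s(X,\eta).
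\]
For a deterministic continuous path $a$ in $H$, put $\bar\Psi_s(a)=\EE\Psi_s(a,\eta)$. Then $\bar\Psi$ also satisfies \eqref{D1} and \eqref{D2}, with an increment $h$ of $a$ read as $(h,0)$.

\emph{We identify each element of $H$ with a constant path.} Thus $\bar\Psi_s(\bar X)$ uses the past of $\bar X$, whereas $\bar\Psi_s(\bar X_s)$ uses only its present value.

\begin{lemma}\label{ergodic}
For all $z\in H$ and $s\ge0$, we have $|\bar\Psi_s(z)-\bar F(z)|\le C\chi_0(s)$.
\end{lemma}

\begin{proof}
For $y'\in H$, put $\eta'_t=\eta_t+e^{tA/\eps}(y'-y)$. Then $\eta'_t+\zeta_t(z,\eta')$ has the law at time $t/\eps$ of the solution of \eqref{frozen} started at $y'$. By Lemma \ref{linear} with $\psi=C(1+|\eta'|)$, its first moment is at most $C(1+|y'|\chi_0(t))$. Invariance of $\mu^z$ gives
\[
\int\big(|y'|\wedge n\big)\,\mu^z(dy')\le\int\big(C(1+|y'|\chi_0(t))\wedge n\big)\,\mu^z(dy').
\]
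Letting $t\to\infty$ and then $n\to\infty$, we get $\int|y'|\,\mu^z(dy')\le C$. Invariance also gives $\bar F(z)=\int\EE\Psi_s(z,\eta')\,\mu^z(dy')$. The claim follows, since $|\Psi_s(z,\eta')-\Psi_s(z,\eta)|\le C|y'-y|\chi_0(s)$ by \eqref{D1} and \eqref{M1}.
\end{proof}

We may work on a product space whose coordinates are $W^1$, $W^2$ and an independent copy $\tilde W^2$ of $W^2$. Let $\EE'$ denote integration in $(W^2,\tilde W^2)$ with $W^1$ fixed, so that $\EE'=\EE[\,\cdot\,|\,W^1]$. Let $\mathscr G_r$ be generated by the whole path $W^1$ and by $W^2|_{[0,r]}$.

Define $\tilde\eta$ like $\eta$, with $\tilde W^2$ in place of $W^2$. We resample the noise before time $r$ by setting
\[
\eta^r_t=\tilde\eta_t\quad(t\le r),\qquad\eta^r_t=\eta_t+e^{(t-r)A/\eps}(\tilde\eta_r-\eta_r)\quad(t\ge r).
\]
This process is driven by $\tilde W^2$ before $r$ and by the increments of $W^2$ after $r$. Hence \emph{$\eta^r$ has the law of $\eta$ and is independent of $\mathscr G_r$.}

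\begin{lemma}\label{resample}
For $0\le r\le s$ there is a random variable $\Theta_{r,s}$, independent of $W^1$, such that $\|\Theta_{r,s}\|_{L^p}\le C_p\chi_r(s)$ for every $p<\infty$ and the following hold for every continuous path $a$ in $H$.
\begin{enumerate}
\item $|\Psi_s(a,\eta)-\Psi_s(a,\eta^r)|\le\Theta_{r,s}$.
\item Under \ref{H2}, the map $z\mapsto\Psi_s(a+z,\eta)-\Psi_s(a+z,\eta^r)$ is Lipschitz on $H$ with constant $\Theta_{r,s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\eta^r-\eta$ and $\psi=|k|+\min\{1,\|k\|_\tau\}$. Then $\|\psi_t\|_{L^p}\le C_p\chi_r(t)$ for all $t$. For $t\le r+\eps$ this holds because $\chi_r(t)\ge e^{-c}$. For $t>r+\eps$ it follows from $k_t=e^{(t-r)A/\eps}k_r$ and \eqref{basic}.

Take $\Theta_{r,s}=C\cM^2\psi(s)$, whose moments are bounded by \eqref{M1}. Then (1) follows from \eqref{D1}. Assertion (2) follows from \eqref{D2}, since $N((z,0),(0,k_t))\le C|z|\psi_t$ by \eqref{N}.
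\end{proof}

\section{The proof of strong convergence}

For $\eps>1$, both theorems follow from the moment bounds in Lemma \ref{slow}. From now on $\eps\le1$.

Subtracting the mild equations for $X$ and $\bar X$ gives
\begin{equation}\label{error}
Z=S\big(B(X)-B(\bar X)+\Gamma^1+\Gamma^2+\Gamma^3\big),
\end{equation}
where the feedback, the fluctuation and the lag are
\[
\Gamma^1_s=\Psi_s(X,\eta)-\Psi_s(\bar X,\eta),\quad
\Gamma^2_s=\Psi_s(\bar X,\eta)-\bar\Psi_s(\bar X),\quad
\Gamma^3_s=\bar\Psi_s(\bar X)-\bar F(\bar X_s).
\]
We call a process $\psi$ \emph{negligible} if $\int_0^T|\psi_s|\,ds=\cO(\eps)$. The next lemma says that $S$ gains a factor $\sqrt\eps$ on a process that decorrelates in time $\eps$.

\begin{lemma}\label{mix}
Let $g$ be a continuous $H$-valued process adapted to a filtration $(\mathscr H_r)$. Suppose that
\[
\big\|\EE[g_s\,|\,\mathscr H_r]\big\|_{L^p}\le C_p\,\chi_r(s)^{1/2}\qquad(0\le r\le s\le T,\ p<\infty).
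\]
Then $\sup_{t\le T}\|(Sg)_t\|_\gamma=\cO(\sqrt\eps)$.
\end{lemma}

\begin{proof}
The case $r=s$ gives $\|g_s\|_{L^p}\le C_p$. Fix $a\in(\gamma/2,1/2)$. It suffices to treat $p$ with $1/p<a-\gamma/2$. For fixed $t\le T$, put
\[
\tilde g_s=(t-s)^{-a}e^{(t-s)A}g_s,\qquad I_\sigma=\int_0^\sigma\tilde g_s\,ds,\qquad I_*=\sup_{\sigma\le t}\|I_\sigma\|_{L^p}<\infty.
\]
The function $\varphi=|\cdot|^p$ satisfies $\|D^2\varphi(z)\|\le p^2|z|^{p-2}$. Two applications of the fundamental theorem of calculus give
\[
|I_\sigma|^p=\int_0^\sigma\!\!\int_0^sD^2\varphi(I_r)(\tilde g_r,\tilde g_s)\,dr\,ds.
\]
Take expectations, condition on $\mathscr H_r$, and use H\"older's inequality. Since $(t-r)^{-a}\le(t-s)^{-a}$, we obtain
\[
I_*^p\le C_pI_*^{p-2}\int_0^t(t-s)^{-2a}\int_0^s\chi_r(s)^{1/2}\,dr\,ds\le C_p\,\eps\,I_*^{p-2}.
\]
Thus $J_t=\int_0^t(t-s)^{-a}e^{(t-s)A}g_s\,ds$ satisfies $\|J_t\|_{L^p}\le C_p\sqrt\eps$ for all $t\le T$. Fubini's theorem and the beta integral give
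\[
(Sg)_t=\frac{\sin\pi a}{\pi}\int_0^t(t-s)^{a-1}e^{(t-s)A}J_s\,ds.
\]
By \eqref{basic}, H\"older's inequality and the choice of $p$, we conclude that $\sup_{t\le T}\|(Sg)_t\|_\gamma^p\le C_p\int_0^T|J_s|^pds$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{strong}}]
We estimate the three terms in \eqref{error}.

\emph{The feedback.} By \eqref{D1} and \eqref{M1}, $|\Gamma^1_s|\le C\sup_{t\le s}|Z_t|$.

\emph{The fluctuation.} The process $\Gamma^2$ is continuous and adapted to $(\mathscr G_r)$. The whole path $\bar X$ is $\mathscr G_0$-measurable, so for $r\le s$
\[
\EE[\Gamma^2_s\,|\,\mathscr G_r]=\EE\big[\Psi_s(\bar X,\eta)-\Psi_s(\bar X,\eta^r)\,\big|\,\mathscr G_r\big].
\]
Lemmas \ref{resample}(1) and \ref{mix} give $\sup_{t\le T}\|(S\Gamma^2)_t\|_\gamma=\cO(\sqrt\eps)$.

\emph{The lag.} Let $v_s+w$ denote the path $t\mapsto v_s+w_t$, and put
\begin{equation}\label{Lambda}
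\Lambda_s=\bar\Psi_s(v_s+w)-\bar\Psi_s(\bar X_s).
\end{equation}
By \eqref{D1}, \eqref{M2} and Lemma \ref{ergodic},
\begin{equation}\label{lag}
|\Gamma^3_s-\Lambda_s|\le C\int_0^s\chi_r(s)|\dot v_r|\,dr+C\chi_0(s).
\end{equation}
This is negligible by \eqref{M1} and Lemma \ref{slow}. Next, $|\Lambda_s|\le C\cM(|w_\cdot-w_s|)(s)$, and
\[
\|w_t-w_s\|_{L^p}\le C_p\sqrt{s-t}\le C_p\sqrt\eps\,\chi_s(t)\qquad(t\le s).
\]
Hence $\|\Lambda_s\|_{L^p}\le C_p\sqrt\eps$, and $\int_0^T|\Gamma^3_s|\,ds=\cO(\sqrt\eps)$.

We have $B(X)-B(\bar X)=\partial_\xi(bZ)$ with $b=(X+\bar X)/2$. Apply Lemma \ref{stab} with $f=\Gamma^1+\Gamma^3$ and $R=S\Gamma^2$. Together with the $H^\gamma$ bound on $R$, it gives
\begin{equation}\label{strongplus}
\sup_{t\le T}|Z_t|^2+\int_0^T\|Z_t\|_\gamma^2\,dt=\cO(\eps).
\end{equation}
This proves the theorem.
\end{proof}

\section{The proof of weak convergence}

In this section \ref{H2} is also assumed.

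\subsection{Idea of the proof of weak convergence}
Put $m_t=\EE'Z_t$. Since $\bar X$ is a function of $W^1$, Taylor's formula gives
\begin{equation}\label{taylor}
\big|\EE\phi(X_t)-\EE\phi(\bar X_t)\big|\le\big|\EE\langle D\phi(\bar X_t),m_t\rangle\big|+\operatorname{Lip}(D\phi)\,\EE|Z_t|^2.
\end{equation}
In view of \eqref{strongplus}, it is enough to prove that $\sup_{t\le T}|m_t|=\cO(\eps)$.

We have $B(X)-B(\bar X)=\partial_\xi(\bar XZ)+B(Z)$, as well as $\EE'\Gamma^2=0$ and $\EE'\Gamma^3=\Gamma^3$. Applying $\EE'$ to \eqref{error} therefore gives
\begin{equation}\label{mean}
m=S\big(\partial_\xi(\bar Xm)+\EE'\Gamma^1+\Gamma^3\big)+\EE'SB(Z).
\end{equation}
The last term is quadratic in $Z$, so it is of order $\eps$. What remains is to improve the estimates of the feedback and the lag.

\subsection{The estimates of the feedback and the lag}

The first estimate uses that $Z$ is absolutely continuous, so it is almost independent of the recent fast noise.

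\begin{proposition}\label{feedback}
There is a negligible process $\psi\ge0$ such that $|\EE'\Gamma^1_s|\le C|m_s|+\psi_s$.
\end{proposition}

\begin{proof}
Fix $s$ and $W^1$. By Lemma \ref{diff} and \eqref{N}, the map $f(z)=\Psi_s(\bar X+z,\eta)$, $z\in H$, satisfies
\[
|\Delta_zf|\le C|z|,\qquad|\Delta_z\Delta_{z'}f|\le C\|z\|_\gamma\|z'\|_\gamma,
\]
with a deterministic constant. Let $\ell(\eta)$ be its linearization at $0$, given by Lemma \ref{hyers}, and define $\ell(\eta^r)$ in the same way. These operators on $H$ have norm at most $C$. They are limits of difference quotients, so Lemma \ref{resample}(2) gives
\begin{equation}\label{ell}
|\ell(\eta)z-\ell(\eta^r)z|\le\Theta_{r,s}|z|,\qquad z\in H.
\end{equation}

In $\Gamma^1_s=\Psi_s(\bar X+Z,\eta)-\Psi_s(\bar X,\eta)$, first replace the path $Z$ by the constant $Z_s$, and then linearize. By \eqref{D1}, \eqref{M2} and Lemma \ref{hyers},
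\begin{equation}\label{lin}
|\Gamma^1_s-\ell(\eta)Z_s|\le C\int_0^s\chi_r(s)|\dot Z_r|\,dr+C\|Z_s\|_\gamma^2.
\end{equation}

Define the bounded operator $\bar\ell$ by $\bar\ell z=\EE'[\ell(\eta)z]$. We take $\dot Z_r$ to be the left derivative, so that it is $\mathscr G_r$-measurable. It is then independent of $\eta^r$, and $\EE'[\ell(\eta^r)\dot Z_r]=\bar\ell\,\EE'\dot Z_r$. Since $Z_s=\int_0^s\dot Z_r\,dr$,
\[
\EE'[\ell(\eta)Z_s]=\bar\ell m_s+\int_0^s\EE'\big[(\ell(\eta)-\ell(\eta^r))\dot Z_r\big]dr.
\]
By \eqref{ell}, \eqref{lin} and H\"older's inequality, the required bound holds with
\[
\psi_s=C\int_0^s\chi_r(s)\big(\EE'|\dot Z_r|^q\big)^{1/q}dr+C\,\EE'\|Z_s\|_\gamma^2.
\]
Finally, \eqref{M1}, Lemma \ref{slow} and \eqref{strongplus} give
\[
\int_0^T\psi_s\,ds\le C\eps\Big(\EE'\int_0^T|\dot Z_r|^qdr\Big)^{1/q}+C\,\EE'\int_0^T\|Z_s\|_\gamma^2\,ds=\cO(\eps).\qedhere
\]
\end{proof}

The second estimate uses that, to leading order, the lag is odd in the recent increments of $w$.

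\begin{proposition}\label{delay}
There is a process $D$ such that $\Gamma^3-D$ is negligible and $\sup_{t\le T}|(SD)_t|=\cO(\eps)$.
\end{proposition}

\begin{proof}
By \eqref{lag}, we may replace $\Gamma^3$ by the process $\Lambda$ of \eqref{Lambda}. Fix $s$. We pass from the constant path $\bar X_s$ to the path $v_s+w$ by restoring the increments of $w$, one interval of length $\eps$ at a time. For $t\in[0,s]$, put
\[
r_j=(s-j\eps)\vee0,\qquad a^j_t=v_s+w_{t\vee r_j}\quad(j\ge0),\qquad h^j=a^j-a^{j-1}\quad(j\ge1).
\]
Then $a^0=\bar X_s$, and $a^j=v_s+w$ for $j\ge s/\eps$. Hence
\[
\Lambda_s=\sum_{j\ge1}\Delta_{h^j}\bar\Psi_s(a^{j-1}).
\]
Define
\[
D_s=\sum_{j\ge1}D^j_s,\qquad D^j_s=\bar\Psi_s\big(\bar X_{r_j}+\tfrac12h^j\big)-\bar\Psi_s\big(\bar X_{r_j}-\tfrac12h^j\big).
\]
Both sums are finite. The process $D$ is continuous and adapted to the filtration $(\mathscr F_r)$ of $W^1$. Put
\[
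\omega_j=\sup_{t,t'\in[r_j,s]}\|w_t-w_{t'}\|_1,\qquad\nu_j=\int_{r_j}^s|\dot v_r|\,dr,\qquad\chi^j=\chi_{s-(j-1)\eps}.
\]
Doob's inequality gives $\|\omega_j\|_{L^p}\le C_p\sqrt{j\eps}$. The path $h^j$ vanishes for $t\ge s-(j-1)\eps$, and $\chi^j\ge1$ before that time. In particular, $\|h^j\|_1\le\omega_j\chi^j$. Note also that $\chi^j(s)=e^{-c(j-1)}$.

\smallskip
\emph{Step 1: the bound on $SD$.} By \eqref{D1} and \eqref{M1}, $|D^j_s|\le Ce^{-cj}\omega_j$. The path $h^j$ is a linear function of the increments of $w$ on $[r_j,r_{j-1}]$. It therefore has a symmetric law and is independent of $\mathscr F_{r_j}$. Since $D^j_s$ is odd in $h^j$, we get $\EE[D^j_s\,|\,\mathscr F_{r_j}]=0$. So for $r\le s$, only the indices with $r_j<r$ contribute to $\EE[D_s\,|\,\mathscr F_r]$, and
\[
\big\|\EE[D_s\,|\,\mathscr F_r]\big\|_{L^p}\le C_p\sum_{j>(s-r)/\eps}e^{-cj}\sqrt{j\eps}\le C_p\sqrt\eps\,\chi_r(s)^{1/2}.
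\]
Lemma \ref{mix}, applied to $D/\sqrt\eps$, gives $\sup_{t\le T}|(SD)_t|=\cO(\eps)$.

\smallskip
\emph{Step 2: $\Lambda-D$ is negligible.} Each term of $\Lambda_s-D_s$ is a second difference:
\[
\Delta_{h^j}\bar\Psi_s(a^{j-1})-D^j_s=\Delta_{h^j}\Delta_{k^j}\bar\Psi_s\big(\bar X_{r_j}-\tfrac12h^j\big),
\]
where
\[
k^j_t=\big[v_s-v_{r_j}\big]+\big[\tfrac12(w_{t\vee r_j}+w_{t\vee r_{j-1}})-w_{r_j}\big].
\]
The first bracket has $H$-norm at most $\nu_j$, and the second has $H^1$-norm at most $\omega_j$. Use the first bound in \eqref{N} for the first bracket and the third bound for the second. Since $N(0,\cdot)=0$, we find on $[0,s]$
\[
N(h^j,k^j)\le C(\nu_j+\omega_j^2)\chi^j,\qquad\cM|h^j|\cdot\cM|k^j|\le C\omega_j(\nu_j+\omega_j)\chi^j.
\]
By \eqref{D2} and \eqref{M1},
\[
|\Lambda_s-D_s|\le C\sum_{j\ge1}e^{-cj}\big(\nu_j+\nu_j^2+\omega_j^2\big).
\]
Let $V=\int_0^T|\dot v_r|\,dr$, which is $\cO(1)$. Then $\nu_j\le V$ and $\int_0^T\nu_j\,ds\le j\eps V$. Therefore
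\[
\Big\|\int_0^T|\Lambda_s-D_s|\,ds\Big\|_{L^p}\le C_p\sum_{j\ge1}e^{-cj}j\eps\le C_p\,\eps.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{weak}}

Since $\gamma>1/2$, we have $\|B(Z)\|_{-1}\le|Z^2|\le C|Z|\,\|Z\|_\gamma$. By Lemma \ref{heat}(1) and \eqref{strongplus},
\[
\sup_{t\le T}|(SB(Z))_t|\le C\sup_{t\le T}|Z_t|\Big(\int_0^T\|Z_t\|_\gamma^2\,dt\Big)^{1/2}=\cO(\eps).
\]
Write \eqref{mean} as $m=S(\partial_\xi(\bar Xm)+f)+R$, with
\[
f=\EE'\Gamma^1+\Gamma^3-D,\qquad R=SD+\EE'SB(Z).
\]
By Propositions \ref{feedback} and \ref{delay}, Lemma \ref{stab} applies with $b=\bar X$ and $a=1$. It gives $\sup_{t\le T}|m_t|=\cO(\eps)$, which is \eqref{cond}. Now \eqref{weakest} follows from \eqref{taylor} and \eqref{strongplus}.\qed

\section{Appendix}

We first state two classical facts about the linear heat equation. The first is the energy identity. The second is the maximal regularity theorem of de Simon \cite{dS}, which holds for every generator of an analytic semigroup on a Hilbert space.

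\begin{lemma}\label{heat}
\leavevmode
\begin{enumerate}
\item If $g\in L^2(0,T;H^{-1})+L^1(0,T;H)$, then $u=Sg$ belongs to $C([0,T];H)\cap L^2(0,T;H^1)$, and
\[
|u_t|^2+2\int_0^t\|u_s\|_1^2\,ds=2\int_0^t\langle g_s,u_s\rangle\,ds.
\]
In particular, $\sup_{t\le T}|u_t|^2\le\int_0^T\|g_s\|_{-1}^2\,ds$.
\item If $1<r<\infty$ and $g\in L^r(0,T;H)$, then $u=Sg$ is absolutely continuous in $H$, and $\int_0^T|\dot u_t|^rdt\le C_r\int_0^T|g_t|^rdt$.
\end{enumerate}
\end{lemma}

The remaining two lemmas concern second differences.

\begin{lemma}\label{second}
The function $N$ is symmetric and subadditive in each variable. Under \ref{H1} and \ref{H2}, it satisfies \eqref{N}.
\end{lemma}

\begin{proof}
Difference operators commute, and $\Delta_{h+h'}K(z)=\Delta_hK(z+h')+\Delta_{h'}K(z)$. This gives symmetry and subadditivity.

The first bound in \eqref{N} holds because $F$ and $G$ are Lipschitz. For the second, subadditivity lets us assume that each of $h$ and $k$ has only one nonzero component. The bound then follows from \ref{H2} and two applications of the mean value inequality.

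For the third, let $h_i$ and $k_i$, $i\ge0$, be the projections of $h$ and $k$ on the modes $2^i\le n<2^{i+1}$. By the second bound and symmetry,
\[
N(h_i,k_j)\le C2^{\tau\min(i,j)}|h_i||k_j|\le C2^{(\tau/2-\gamma)(i+j)}\|h\|_\gamma\|k\|_\gamma.
\]
Subadditivity gives $N(h,k)\le\sum_{i,j}N(h_i,k_j)$, the tails being controlled by the first bound. The sum converges because $\gamma>\tau/2$.
\end{proof}

\begin{lemma}\label{hyers}
Suppose that $f:H\to H$ satisfies $|\Delta_zf|\le L|z|$ for $z\in H$, and $|\Delta_z\Delta_{z'}f|\le L\|z\|_\gamma\|z'\|_\gamma$ for $z,z'\in H^\gamma$. Then the maps $f_n(z)=2^n\big(f(2^{-n}z)-f(0)\big)$ converge pointwise on $H$ to a linear operator $\ell$ of norm at most $L$, and
\[
|f(z)-f(0)-\ell z|\le L\|z\|_\gamma^2.
\]
\end{lemma}

\begin{proof}
For $z\in H^\gamma$ and $h=2^{-n-1}z$,
\[
|f_n(z)-f_{n+1}(z)|=2^n|\Delta_h\Delta_hf(0)|\le2^{-n-2}L\|z\|_\gamma^2.
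\]
Summing over $n$ gives convergence on $H^\gamma$ and the error bound. Every $f_n$ is $L$-Lipschitz, so the convergence extends to $H$ and the limit $\ell$ is $L$-Lipschitz. For $z,z'\in H^\gamma$,
\[
|f_n(z+z')-f_n(z)-f_n(z')|\le2^{-n}L\|z\|_\gamma\|z'\|_\gamma.
\]
Hence $\ell$ is additive on $H^\gamma$, and by continuity on $H$. A continuous additive map is linear.
\end{proof}

\end{document}
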